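\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\tX}{\tilde X}
\newcommand{\tA}{\tilde A}
\newcommand{\tP}{\tilde P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Exterior smoothing and Strichartz estimates]
{A short proof of the exterior local smoothing and Strichartz estimates
for asymptotically flat Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

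\begin{abstract}
Marzuola, Metcalfe and Tataru proved that Schr\"odinger equations with
$C^2$, time dependent, long range coefficients obey global in time local
smoothing and Strichartz estimates outside a ball, up to a localized $L^2$
error, regardless of trapping. We give a simpler proof, in all dimensions
and with the same norms. The smoothing estimate is proved from scratch, by
integrating one Morawetz identity over a family of compactly supported
mollifiers. No paradifferential or pseudodifferential calculus is used. The
Strichartz estimates are then deduced from Tataru's theorem for small
perturbations, without modifying a parametrix.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the exterior theorem of Marzuola, Metcalfe
and Tataru \cite{MMT}. It concerns the evolution
\begin{equation}\label{eq}
Pu=(D_t+A)u=f,\quad u(0)=u_0,\qquad A=D_ia^{ij}D_j+b^iD_i+D_ib^i+c,
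\end{equation}
on $[0,T]\times\R^n$, where $D=-i\partial$ and the coefficients depend on
$(t,x)$ and approach those of $-\Delta$ as $|x|\to\infty$. The theorem says
that trapped rays cost nothing outside a large ball. There the solution gains
half a derivative locally and satisfies the Strichartz estimates, uniformly
in $T$, up to an $L^2$ error on a bounded region.

On bounded time intervals, smoothing for variable coefficients goes back to
\cite{CKS,Doi}, and Strichartz estimates for $C^2$ coefficients to
\cite{ST}. Bouclet and Tzvetkov \cite{BT} found that for smooth stationary
metrics the latter hold near infinity even in the presence of trapping.
Bounds which are uniform in $T$ were obtained by Rodnianski and Tao \cite{RT}
for compactly supported non-trapping perturbations, and by Tataru \cite{T}
for small long range ones. The theorem of \cite{MMT} joins these two lines of
work. Related frequency localized commutator arguments have since been used
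for waves \cite{MT} and on hyperbolic space \cite{LLOS}. See \cite{BM} for
smooth stationary metrics and \cite{OPT} for recent applications. We know of
no other proof of the exterior theorem in the generality of \cite{MMT}.

\subsection{The exterior estimates}
The coefficients are real and bounded, and $a$ is symmetric. Put
\[
\kappa=|a-I|+\la x\ra(|\partial_xa|+|b|)
+\la x\ra^2(|\partial_x^2a|+|\partial_ta|),\qquad
\mu=\begin{cases}\la x\ra^{-1},&n\ne2,\\
\la x\ra^{-1}(\ln(2+|x|))^{-1},&n=2.\end{cases}
\]
We assume that for some integer $M\ge0$
\begin{equation}\label{flat}
\sum_{j\ge M}\ \sup_{t\in\R,\ 2^j\le|x|\le2^{j+1}}\kappa\le\e,
\qquad |c|+|\dv b|\le\e\mu^2\quad\text{for }|x|\ge2^M,
\end{equation}
where $\e>0$ is a small constant depending only on $n$. Up to an absolute
factor in $\e$, these are the conditions by which $M$ is chosen in \cite{MMT}.
The regularity assumed there for $|x|<2^M$ will not be needed.

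Let $B_R=\{|x|<R\}$. The norms $L^2$, $L^2(B_R)$, $L^pL^q$ and the pairing
$\la\cdot,\cdot\ra$ include an integration over $t\in[0,T]$. We write $L^2_x$
for the norm at a fixed time. Define
\[
\|v\|_{Y_s}=\sup_{R\ge\max(1,s)}R^{-1/2}\|v\|_{L^2(B_R)},\qquad Y=Y_1.
\]
With a smooth Littlewood--Paley decomposition $1=\sum_{k\in\Z}S_k$, where
$S_k$ localizes to $2^{k-1}<|\xi|<2^{k+1}$, the smoothing norms are
\[
\|u\|_X^2=\sum_{k\in\Z}2^k\|S_ku\|_{Y_{2^{-k}}}^2,\qquad
\|u\|_{\tX}^2=\|u\|_X^2+\|\mu u\|_{L^2}^2.
\]
Summing a geometric series shows that $Y_{2^{-k}}$ is equivalent to the norm
called $X_k$ in \cite{MMT}. The dual spaces are $X'$ and $\tX'$. Finally,
$\rho$ is any smooth function with $0\le\rho\le1$ which vanishes in $B_{2^M}$
and equals $1$ outside $B_{2^{M+1}}$.

\begin{theorem}\label{thm.ls}
Let $n\ge1$ and assume \eqref{flat}. If $u$ solves \eqref{eq} with
$f=\rho f_1+(1-\rho)f_2+f_3$, then
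\begin{equation}\label{ls}
\|\rho u\|_{\tX}+\|u\|_{L^\infty L^2}\lesssim
\|u_0\|_{L^2_x}+\|f_1\|_{\tX'}+\|f_2\|_{L^2}+\|f_3\|_{L^1L^2}
+\|u\|_{L^2(B_{2^{M+1}})}.
\end{equation}
\end{theorem}

A Strichartz pair is a pair $(p,q)$ with $\frac2p+\frac nq=\frac n2$,
$2\le p\le\infty$ and $2\le q<\infty$. The case $q=\infty$ is left aside in
\cite{MMT} as well.

\begin{theorem}\label{thm.str}
Let $n\ge1$, assume \eqref{flat}, and let $(p_1,q_1)$, $(p_2,q_2)$ be
Strichartz pairs. If $f=\rho f_1+(1-\rho)f_2+f_3+\rho g$, then \eqref{ls}
holds with $\|\rho u\|_{L^{p_1}L^{q_1}}$ added on the left and
$\|g\|_{L^{p_2'}L^{q_2'}}$ added on the right.
\end{theorem}

There is a companion statement in low dimension, for operators which
annihilate constants. For a cutoff $\sigma$ such as $\rho$ set
\[
u_\sigma(t)=\frac{\int(1-\sigma)u\,dx}{\int(1-\sigma)\,dx},\qquad
T_\sigma u=\sigma u+(1-\sigma)u_\sigma .
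\]

\begin{theorem}\label{thm.res}
Let $n=1,2$. Assume \eqref{flat}, and that $c=\dv b=0$ everywhere. If
$f=T_\rho f_1+(1-T_\rho)f_2+f_3+\rho g$, then for any two Strichartz pairs
\begin{multline}\label{res}
\|T_\rho u\|_X+\|\rho u\|_{L^{p_1}L^{q_1}}+\|u\|_{L^\infty L^2}\lesssim
\|u_0\|_{L^2_x}+\|f_1\|_{X'}+\|f_2\|_{L^2}+\|f_3\|_{L^1L^2}\\
+\|g\|_{L^{p_2'}L^{q_2'}}+\|u-u_\rho\|_{L^2(B_{2^{M+1}})}.
\end{multline}
\end{theorem}

The constants depend only on $n$, $M$, $\rho$ and the exponents. As in
\cite{MMT}, the bounds are a priori estimates. We prove them for
$u\in C([0,T];L^2_x)\cap L^2H^1$. This regularity is used only qualitatively,
to justify the $L^2$ identity and the absorption of small terms.

These statements contain the four exterior theorems of \cite[\S1.1]{MMT}, with
the exterior norms written out. Those norms also include
$\|(1-\rho)u\|_{L^2}$ or $\|u-T_\rho u\|_{L^2}$, which are dominated by the
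error terms. The later theorems of \cite{MMT}, on non-trapping and on
stationary operators, combine the exterior estimate with further arguments
that we do not revisit.

\subsection{The method}
We use none of the lemmas of \cite{MMT}. The only nonclassical input is
Tataru's theorem for small perturbations, and it is needed only for the
$L^pL^q$ bounds, as it is in \cite{MMT}. The proof is shortened by the
following observations.

(i) The space $X$ is a Besov space over the single norm $Y$. Perturbative
bounds therefore reduce to two elementary ones, in terms of $\|\nabla v\|_Y$
and of $\|v\|_Y$. The coefficients are never localized in frequency, and no
slowly varying sequences or auxiliary weighted spaces appear.

(ii) With compactly supported mollifiers, one Morawetz identity serves for all
frequencies. The commutator with the cutoff is controlled by a pointwise
inequality, and its errors stay inside $B_{2^{M+1}}$.

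(iii) Near the origin, the integrated multiplier is a constant multiple of the
generator of dilations, which is a local operator. So it preserves vanishing
near the origin, and dimensions one and two need no corrected multiplier.

(iv) A dyadic averaging operator splits off the part of a function which
distinguishes $X$ from $\tX$. This part lies in $L^\infty L^2\cap L^2\dot H^1$,
so it obeys the Strichartz bounds by the Gagliardo--Nirenberg inequality. This
replaces the low dimensional parametrix of \cite[\S5]{MMT}.

Several ideas are borrowed. The space $X$, its Hardy inequality and the use of
one multiplier per frequency are due to Tataru \cite{T}. From \cite{MMT} we
take the insertion of $a$ in the high frequency multiplier to obtain a sign,
the continuous scale parameter with a fixed normalization at the origin, and
the splitting off of a radial part to estimate $b$ when $n=2$. The norm $Y$ is
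that of Agmon and H\"ormander \cite{AH}, and multipliers indexed by a radius
appear in \cite{PV}. A continuous family of mollifiers, given by the heat
flow, is also used in \cite{LLOS}. Lemma~\ref{lem.interp} is an instance of
the $K$ and $J$ methods of real interpolation \cite{BL}, and \eqref{haj} is a
pointwise inequality of the type studied by Haj\l asz \cite{H}.

Section~\ref{sec.spaces} collects the function space bounds.
Theorems~\ref{thm.ls}, \ref{thm.str} and \ref{thm.res} are proved in
Sections~\ref{sec.ls}, \ref{sec.str} and \ref{sec.res}, in that order.

\section{Notations and the function spaces}\label{sec.spaces}

\subsection{Notations}
The scaling $(t,x)\to(2^{2M}t,2^Mx)$ preserves \eqref{flat} up to an absolute
constant and changes the norms by factors depending on $M$. So we take $M=0$.
From now on, constants depend only on $n$ unless $\rho$, a Strichartz pair or
another given function appears in the estimate.

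We replace the coefficients in $B_1$ by reflections of those outside. With
$h=a-I$, $|e|=1$ and $\frac12<r<1$, we use the $C^2$ reflection
\[
h(re)=6h((2-r)e)-8h((3-2r)e)+3h((4-3r)e).
\]
We regard $b$ as an $(n-1)$-form and pull it back by $re\mapsto(2-r)e$. This
matches the fluxes through the unit sphere, so $\dv b$ stays bounded. We cut
off both extensions so that they vanish in $B_{1/2}$, and set $c=0$ in $B_1$.
The letters $a,b,c$ now denote the new coefficients, and
\[
A_0=D_ia^{ij}D_j,\quad A_1=2b\cdot D-i\dv b+c,\quad \tA=A_0+A_1,\quad
P_0=D_t+A_0,\quad \tP=D_t+\tA .
\]
If $\sigma$ is Lipschitz and vanishes in $B_1$, then $\sigma Pu=\sigma\tP u$.

Let $\Omega_0=B_2$, $\Omega_j=B_{2^{j+1}}\setminus B_{2^j}$ for $j\ge1$, and
$\|m\|_*=\sum_{j\ge0}2^j\sup_{\R\times\Omega_j}|m|$. By Cauchy--Schwarz,
\begin{equation}\label{bil}
\iint|m||v||z|\,dx\,dt\lesssim\|m\|_*\|v\|_Y\|z\|_Y.
\end{equation}
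The new coefficients satisfy $|c|+|\dv b|\lesssim\e\mu^2$ everywhere, and
$\|\omega\|_*\lesssim\e$ for
\[
\omega(x)=\la x\ra^{-1}\sup\{\kappa(t,y):\ t\in\R,\ |y-x|\le\la x\ra/2\}.
\]

We apply the $X$ and $\tX$ norms only to functions $w\in L^2$. For these,
$\sum_{|k|\le N}S_kw$ converges to $w$ in every one of the three norms that is
finite. So bilinear estimates need only be checked on $L^2H^1$.

\subsection{The space $X$}
For a kernel $K$ we write $K_s=s^{-n}K(\cdot/s)$.

\begin{lemma}\label{lem.conv}
If $|K|\lesssim\la x\ra^{-n-1}$, then
$\|K_s*v\|_Y\lesssim\|v\|_{Y_s}\le\|v\|_Y$ for all $s>0$.
\end{lemma}

\begin{proof}
Fix $R\ge1$ and let $R_m=2^m\max(R,s)$. Split $v=\sum_{m\ge0}v^m$, with $v^0$
supported in $B_{R_1}$ and $v^m$ in $B_{R_{m+1}}\setminus B_{R_m}$. Then
$\|v^m\|_{L^2}\lesssim R_m^{1/2}\|v\|_{Y_s}$. If $m=0$ and $R\ge s$ we use
Young's inequality. In all other cases $|K_s(x-y)|\lesssim2^{-m}R_m^{-n}$ for
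$x\in B_R$ and $y$ in the support of $v^m$, so Cauchy--Schwarz gives
\[
R^{-1/2}\|K_s*v^m\|_{L^2(B_R)}\lesssim
2^{-m}(R/R_m)^{\frac{n-1}2}\|v\|_{Y_s}\le2^{-m}\|v\|_{Y_s}.\qedhere
\]
\end{proof}

In particular $\|w\|_X^2\approx\sum2^k\|S_kw\|_Y^2$, and
\[
\|\nabla S_kv\|_Y\lesssim2^k\|S_kv\|_Y,\qquad
\|S_kv\|_Y\lesssim\min(\|v\|_Y,2^{-k}\|\nabla v\|_Y).
\]
We measure functions at the length scale $s$ by
\begin{gather*}
N_s(v)=\|\nabla v\|_Y+s^{-1}\|v\|_Y,\qquad
\nu_s(v)=\min(\|\nabla v\|_Y,s^{-1}\|v\|_Y),\\
\cK_s(w)=\sum_k\nu_s(S_kw).
\end{gather*}

\begin{lemma}\label{lem.interp}
We have
\[
\int_0^\infty\cK_s(w)^2\,ds\lesssim\|w\|_X^2,\qquad
\Bigl\|\int_0^\infty v_s\frac{ds}s\Bigr\|_X^2\lesssim
\int_0^\infty N_s(v_s)^2\,ds .
\]
The same holds with $ds/s$ replaced by counting measure on $s\in2^\Z$.
\end{lemma}

\begin{proof}
With $\lambda(r)=\min(r^{1/2},r^{-1/2})$, the preceding bounds give
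\begin{gather*}
s^{1/2}\cK_s(w)\lesssim\sum_k\lambda(2^ks)\,2^{k/2}\|S_kw\|_Y,\\
2^{k/2}\|S_kv_s\|_Y\lesssim\lambda(2^ks)\,s^{1/2}N_s(v_s).
\end{gather*}
Now apply Schur's test.
\end{proof}

Fix a radial function $0\le\phi\in C_c^\infty(B_{1/4})$, not identically zero.
Let $\psi=\Delta\phi$ and $\Psi_sv=\psi_s*v$. Then $\hat\psi\ne0$ for
$0<|\xi|\le4$. By Plancherel's theorem,
\begin{equation}\label{planch}
\int_0^\infty\bigl(\|\Psi_sv\|_{L^2_x}^2+s^2\|\nabla\Psi_sv\|_{L^2_x}^2\bigr)
\frac{ds}s=C\|v\|_{L^2_x}^2.
\end{equation}

\begin{lemma}\label{lem.psi}
We have $N_s(\Psi_sw)\lesssim\cK_s(w)$ and
$\|w\|_X^2\lesssim\int_0^\infty\|\nabla\Psi_sw\|_{Y_s}^2\,ds$.
\end{lemma}

\begin{proof}
Since $\psi$ is a divergence, Lemma~\ref{lem.conv} gives
$N_s(\Psi_sv)\lesssim\nu_s(v)$. Take $v=S_kw$ and sum. For $1\le2^ks\le2$ we
can write $S_k=s\,m(sD)\cdot\nabla\Psi_s$ with $m$ in a bounded subset of
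$C_c^\infty$. Hence $2^k\|S_kw\|_Y\lesssim\|\nabla\Psi_sw\|_{Y_s}$. Square,
integrate over these $s$, and sum in $k$.
\end{proof}

\subsection{Dyadic averages}
Let $1=\sum_{j\ge0}\chi_j$ be a standard radial dyadic partition of unity,
with $\chi_j\ge0$ supported in $B_{2^{j+1}}$, and outside $B_{2^{j-1}}$ if
$j\ge1$. Set
\[
\Pi v=\sum_j\chi_j\,\frac{\int\chi_jv\,dx}{\int\chi_j\,dx},\qquad
\cH v=\la x\ra^{-1}|v-\Pi v|+|\nabla\Pi v|+\la x\ra|\nabla^2\Pi v|.
\]
The operator $\Pi$ is self-adjoint, fixes constants, and produces radial
functions. By Jensen's inequality it is a contraction on each $L^q_x$.

\begin{lemma}\label{lem.hardy}
We have
\begin{gather}
\|\cH w\|_{L^2}\le\Bigl\|\sum_k\cH S_kw\Bigr\|_{L^2}\lesssim\|w\|_X,
\label{H1}\\
\|(1-\Pi)w\|_{\tX}\lesssim\|w\|_X,\qquad
\|w\|_{\tX}\lesssim\|w\|_X+\|w\|_{L^2(B_{1/2})}.\label{H2}
\end{gather}
Moreover, if $\sigma(x)$ is Lipschitz and constant outside a ball, then
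multiplication by $\sigma$ is bounded on $\tX$, and hence on $\tX'$.
\end{lemma}

\begin{proof}
Cauchy--Schwarz gives
$\|\cH v\|_{L^2(\Omega_j)}\lesssim2^{-j}\|v\|_{L^2(B_{2^{j+2}})}$. The left
side does not change when a constant is added to $v$. So by Poincar\'e's
inequality
\begin{equation}\label{Hloc}
\|\cH v\|_{L^2(\Omega_j)}\lesssim2^{j/2}\nu_{2^j}(v).
\end{equation}
Now \eqref{H1} follows from Lemma~\ref{lem.interp}. The bound \eqref{Hloc}
also shows that $w_k=(1-\Pi)S_kw$ satisfies
\begin{equation}\label{wk}
N_{2^{-k}}(w_k)\lesssim2^k\|S_kw\|_Y.
\end{equation}
Lemma~\ref{lem.interp} and \eqref{H1} then give the first part of \eqref{H2}.
For the second part, apply to $v=\Pi w$ the classical Hardy inequality
$\|\mu v\|_{L^2}\lesssim\|\nabla v\|_{L^2}+\|v\|_{L^2(B_{1/2})}$, which holds
for every $n\ge1$.

For the last claim we may assume that $\sigma$ has compact support. Write
$\sigma w=\sigma\Pi w+\sum\sigma w_k$. By \eqref{H1} we have
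$N_1(\sigma\Pi w)\lesssim\|w\|_{\tX}$, and by \eqref{Hloc} the functions
$\sigma w_k$ also satisfy \eqref{wk}. Use Lemma~\ref{lem.interp} once more.
\end{proof}

\subsection{The perturbative terms}

\begin{lemma}\label{lem.lot}
Let $V(t,x)$ be a real vector field with $\|V\|_*\le1$ and $|\dv V|\le\mu^2$.
Then $\|V\cdot\nabla w\|_{\tX'}\lesssim\|w\|_{\tX}$. In particular,
$\|A_1w\|_{\tX'}\lesssim\e\|w\|_{\tX}$.
\end{lemma}

\begin{proof}
The form $\fb(w,z)=\la V\cdot\nabla w,z\ra$ satisfies
\begin{equation}\label{anti}
\fb(w,z)=-\overline{\fb(z,w)}-\la(\dv V)w,z\ra .
\end{equation}
Write $w=\Pi w+\sum w_k$ and $z=\Pi z+\sum z_l$ as above. We use \eqref{bil}
and \eqref{wk}, first applying \eqref{anti} if $k>l$, to get
\[
|\fb(w_k,z_l)|\lesssim2^{\min(k,l)}\|S_kw\|_Y\|S_lz\|_Y
+\la\cH S_kw,\cH S_lz\ra .
\]
By Schur's test and \eqref{H1}, the sum over $k,l$ is
$O(\|w\|_X\|z\|_X)$. Since $|V|\lesssim\la x\ra^{-1}$, we also have
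$|\fb(\Pi w,z-\Pi z)|\lesssim\la\cH w,\cH z\ra$. The other mixed term reduces
to this one by \eqref{anti}.

In $\fb(\Pi w,\Pi z)$ both functions are radial. So $V$ enters only through the
spherical mean $\bar V(t,r)$ of its radial component, and it suffices to show
$|\bar V|\lesssim\mu$. This is clear unless $n=2$ and $r\ge1$. In that case the
flux of $V$ tends to zero at infinity, and therefore
\[
2\pi r|\bar V|=\Bigl|\int_{|x|>r}\dv V\,dx\Bigr|\le\int_{|x|>r}\mu^2\,dx
\lesssim\frac1{\ln(2+r)} .
\]
The zero order terms of $A_1$ are $O(\e\mu^2)$ and are bounded by
Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem.comm}
We have $|\la[A_0,\Psi_s]w,z\ra|\lesssim\e\,\cK_s(w)\|z\|_Y$.
\end{lemma}

\begin{proof}
The matrix $h=a-I$ satisfies
\begin{equation}\label{haj}
|h(t,x)-h(t,y)|\lesssim|x-y|(\omega(x)+\omega(y)).
\end{equation}
Indeed, use the mean value theorem if $2|x-y|\le\max(\la x\ra,\la y\ra)$, and
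$|h|\le\la x\ra\omega$ otherwise. For a Schwartz kernel $K$, it follows from
\eqref{haj}, \eqref{bil} and Lemma~\ref{lem.conv} for the kernel $|x||K|$ that
\[
|\la[h,K_s*]v,z\ra|\lesssim\e s\|v\|_Y\|z\|_Y.
\]
By the Leibniz rule,
\[
\begin{split}
-[A_0,\Psi_s]&=(\partial_ih^{ij})\Psi_s\partial_j
+[h^{ij},\partial_i\Psi_s]\partial_j\\
&=(\partial_ih^{ij})\partial_j\Psi_s+[h^{ij},\partial_i\partial_j\Psi_s]
+\partial_i\Psi_s(\partial_jh^{ij}).
\end{split}
\]
Since $|\nabla h|\le\omega$, the first line bounds
$|\la[A_0,\Psi_s]v,z\ra|$ by $C\e\|\nabla v\|_Y\|z\|_Y$, and the second by
$C\e s^{-1}\|v\|_Y\|z\|_Y$. Take $v=S_kw$ and sum.
\end{proof}

\section{The local smoothing estimate}\label{sec.ls}

We work with a fixed cutoff $\theta$ instead of $\rho$. It is radial,
nondecreasing and smooth for $|x|>1$, with
\[
\theta=(|x|-1)_+^2\ \text{ for }|x|\le\tfrac54,\qquad
\theta=1\ \text{ for }|x|\ge\tfrac32 .
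\]
Thus $\nabla\theta=\eta x$ with $\eta$ Lipschitz and
$0\le\eta\lesssim\theta^{1/2}$. Since $\rho$ vanishes to infinite order on the
unit sphere, $\rho/\theta$ and $\nabla\rho/\theta$, extended by zero, are
Lipschitz.

Let $Z=\tX\cap L^\infty L^2$. For $F\in L^1H^{-1}$, let $\|F\|_{Z'}$ be the
supremum of $|\la F,z\ra|$ over $z\in L^\infty H^1$ with $\|z\|_Z\le1$. The
main step is the following bound, which does not involve the original
coefficients in $B_1$.

\begin{proposition}\label{prop}
Let $u\in L^\infty L^2$, with $\theta u\in X$ and $\tP u\in L^1H^{-1}$. Then
\begin{equation}\label{key}
\|\theta u\|_{\tX}\lesssim\|u\|_{L^\infty L^2}+\|\theta\tP u\|_{Z'}
+\|u\|_{L^2(B_2)}.
\end{equation}
\end{proposition}

Put $w=\theta u$, $F=\theta\tP u$ and $E=\|u\|_{L^2(B_2)}$. Then
\begin{equation}\label{weq}
P_0w=F-A_1w+G_0+G_1,\qquad G_1=-2\dv(u\,a\nabla\theta),
\end{equation}
where $G_0=(\dv(a\nabla\theta)-2ib\cdot\nabla\theta)u$ has
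$\|G_0\|_{\tX'}\lesssim E$. The equation shows that $\Psi_sw$ is absolutely
continuous in $t$ with values in every Sobolev space. This justifies the
computations below.

\subsection{The Morawetz inequality}
Fix a smooth vector field $\gamma(x)=\gamma_0(|x|)x/|x|$, where $\gamma_0$ is
nondecreasing, $\gamma_0(r)=r$ for $r\le1$, and $\gamma_0$ is constant for
$r\ge2$. Its Jacobian is symmetric and nonnegative. Let $L\ge2$ be a large
constant, to be chosen at the end. No implicit constant depends on $L$ until
then. For $s>0$ and $R\ge R_0:=L\max(1,s)$ set
\[
\beta_0(x)=\gamma(x/R)+(1-R_0/R)\gamma(x/R_0).
\]
Then
\begin{equation}\label{beta}
\beta_0=\frac x{R_0}\ \text{ in }B_{R_0},\qquad
\nabla\beta_0\ge R^{-1}1_{B_R}I,\qquad
|\partial^\alpha\beta_0|\lesssim(R_0+|x|)^{-|\alpha|}.
\end{equation}
Our multiplier is the skew-adjoint operator
\[
\Gamma=\beta\cdot\nabla+\tfrac12\dv\beta,\qquad
\beta=\begin{cases}a\beta_0,&s<1,\\ \beta_0,&s\ge1.\end{cases}
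\]
It satisfies the pointwise bound
\begin{equation}\label{Gam}
|\Gamma v|\lesssim|\nabla v|+s^{-1}|v|.
\end{equation}

\begin{lemma}\label{lem.mor}
For $v=\Psi_sw$ we have
\[
R^{-1}\|\nabla v\|_{L^2(B_R)}^2\le\re\la P_0v,\Gamma v\ra
+C(L^{-2}+\e)N_s(v)^2
+C\sum_{t=0,T}\|v(t)\|_{L^2_x}\|\nabla v(t)\|_{L^2_x}.
\]
\end{lemma}

\begin{proof}
Integration by parts gives the Morawetz identity
\[
\begin{split}
\re\la P_0v,\Gamma v\ra={}&\frac12\im\int v\,\beta\cdot\nabla\bar v\,dx\,
\Big|_0^T
+\iint\Bigl(a^{il}\partial_l\beta^j-\frac12\beta\cdot\nabla a^{ij}\Bigr)
\re(\partial_iv\,\partial_j\bar v)\\
&+\frac12\re\iint\bar v\,(a\nabla\dv\beta)\cdot\nabla v
-\frac12\im\iint v\,\partial_t\beta\cdot\nabla\bar v .
\end{split}
\]
In the space-time integrals we replace $a$ by $I$ and $\beta$ by $\beta_0$. By
\eqref{beta} and the definition of $\omega$, this changes the integrands by
$O(\omega|\nabla v|^2+s^{-1}\omega|v||\nabla v|)$. Here we use that
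$\partial_ta$ and $\partial_x^2a$ occur only when $s<1$, and that
$|\nabla^2\beta_0|\lesssim s^{-1}\la x\ra^{-1}$. By \eqref{bil}, the total
change is $O(\e N_s(v)^2)$. What remains is
\[
\iint\partial_i\beta_0^j\,\re(\partial_iv\,\partial_j\bar v)
-\frac14\iint(\Delta\dv\beta_0)|v|^2 .
\]
The first term is at least $R^{-1}\|\nabla v\|_{L^2(B_R)}^2$. The second is
$O(L^{-2}N_s(v)^2)$, because
$\|\Delta\dv\beta_0\|_*\lesssim R_0^{-2}\le(Ls)^{-2}$.
\end{proof}

For each $s$, consider $R^{-1}\|\nabla\Psi_sw\|_{L^2(B_R)}^2$ at the radii
$R=2^mR_0$, $m\ge0$. Choose the first radius at which it is at least half of
its supremum. This choice is measurable in $s$, and
\begin{equation}\label{choice}
\|\nabla\Psi_sw\|_{Y_s}^2\le2L\,R^{-1}\|\nabla\Psi_sw\|_{L^2(B_R)}^2 .
\end{equation}
Call the resulting multiplier $\Gamma_s$.

\subsection{The integrated multiplier}
For $0<\delta<1$ let
\[
Q_\delta w=\int_\delta^{1/\delta}\Psi_s\Gamma_s\Psi_sw\,ds .
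\]

\begin{lemma}\label{lem.Q}
Uniformly in $\delta$,
\begin{equation}\label{Qbd}
\|Q_\delta w\|_{L^\infty L^2}\lesssim\|w\|_{L^\infty L^2},\qquad
\|Q_\delta w\|_X\lesssim\|w\|_X .
\end{equation}
Since $w$ vanishes in $B_1$, we also have
$\limsup_{\delta\to0}\|Q_\delta w\|_{\tX}\lesssim\|w\|_X$.
\end{lemma}

\begin{proof}
By duality, \eqref{Gam} and \eqref{planch}, for any set $J$ of scales and any
fixed time,
\[
\Bigl\|\int_J\Psi_s\Gamma_s\Psi_sw\,ds\Bigr\|_{L^2_x}^2\lesssim
\int_J\bigl(\|\Psi_sw\|_{L^2_x}^2+s^2\|\nabla\Psi_sw\|_{L^2_x}^2\bigr)
\frac{ds}s .
\]
This proves the first bound, and shows that $Q_\delta w$ converges in $L^2$ as
$\delta\to0$. The second bound follows from Lemma~\ref{lem.interp}, since
\[
N_s(s\Psi_s\Gamma_s\Psi_sw)\lesssim\|\Gamma_s\Psi_sw\|_Y\lesssim\cK_s(w).
\]

By \eqref{H2}, it remains to show that the limit of $Q_\delta w$ vanishes in
$B_{1/2}$. Let $\Lambda=x\cdot\nabla+\frac n2$. For every $s$,
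\[
\Psi_s\Gamma_s\Psi_sw=(Ls)^{-1}\Psi_s\Lambda\Psi_sw\qquad\text{in }B_{1/2}.
\]
Indeed, if $s\ge1$ then the outer $\Psi_s$ samples only $B_{Ls}$, where
$\beta=x/(Ls)$. If $s<1$ then both sides are zero, because $\Psi_sw=0$ in
$B_{3/4}$. Now $[\Psi_s,\Lambda]=s\partial_s\Psi_s$, so in $B_{1/2}$
\[
LQ_\delta w=\Lambda\int_\delta^{1/\delta}\Psi_s^2w\,\frac{ds}s
+\frac12(\Psi_{1/\delta}^2-\Psi_\delta^2)w .
\]
By Plancherel's theorem the last term tends to zero in $L^2$. Since $\psi$ is
radial, the integral tends in $L^2$ to a constant multiple of $w$; this is
Calder\'on's formula. The limit is therefore a multiple of $\Lambda w$, which
vanishes in $B_{1/2}$.
\end{proof}

\subsection{The commutator with the cutoff}
The term $G_1$ is not small, but its main contribution has a favorable sign.

\begin{lemma}\label{lem.shell}
We have
$\displaystyle\int_\delta^{1/\delta}\re\la\Psi_sG_1,\Gamma_s\Psi_sw\ra\,ds
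\le CE(E+\|w\|_X)$.
\end{lemma}

\begin{proof}
For $s\ge1$ we move the divergence in $G_1$ to the other side. The integrand is
then bounded by
$CE\|\nabla\Psi_s\Gamma_s\Psi_sw\|_Y\lesssim Es^{-1}\cK_s(w)$.

Let $s<1$. Then $\Psi_sG_1$ is supported in $B_{7/4}$, where $\beta=ax/L$. With
$y=ax\cdot\nabla\Psi_su$, we have in this ball
\[
\Psi_sG_1=-2\eta y+e_1,\qquad L\Gamma_s\Psi_sw=\theta y+e_2,
\]
where
\[
e_1=-2[\partial_i\Psi_s,(a\nabla\theta)^i]u,\qquad
e_2=(ax)^i[\partial_i\Psi_s,\theta]u+\tfrac12\dv(ax)\Psi_sw .
\]
The functions $\theta$ and $a\nabla\theta$ are Lipschitz in $x$, and $\psi_s$ is
supported in $B_{1/4}$. So by Young's inequality $e_1$, $e_2$ and $sy$ are
$O(E)$ in $L^2(B_{7/4})$. The contribution of $e_1$ is $O(E\cK_s(w))$. For the
rest we use the pointwise inequality
\[
-\eta\re\bigl(y\,\overline{(\theta y+e_2)}\bigr)
\le\eta\bigl(|y||e_2|-\theta|y|^2\bigr)
\le Cs^{-1/2}\bigl(s^2|y|^2+|e_2|^2\bigr).
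\]
To see it, recall that $\eta\lesssim\theta^{1/2}$. Where $\theta\ge s$, the
middle expression is at most $\eta|e_2|^2/(4\theta)\lesssim s^{-1/2}|e_2|^2$.
Where $\theta<s$, it is at most $Cs^{1/2}|y||e_2|$.

Altogether, the integrand is at most
\[
CE\min(1,s^{-1})\cK_s(w)+CE^2s^{-1/2}1_{s<1}.
\]
We conclude by Cauchy--Schwarz and Lemma~\ref{lem.interp}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}
By \eqref{weq},
\[
P_0\Psi_sw=\Psi_s(F-A_1w+G_0)+\Psi_sG_1+[A_0,\Psi_s]w .
\]
Insert this in Lemma~\ref{lem.mor} and integrate over $\delta<s<1/\delta$. The
term $G_1$ is handled by Lemma~\ref{lem.shell}, and the boundary terms by
\eqref{planch}. By Lemmas~\ref{lem.psi} and \ref{lem.comm}, the commutator and
the $N_s$ term contribute at most $C(L^{-2}+\e)\cK_s(w)^2$ for each $s$. Using
\eqref{choice} and Lemma~\ref{lem.interp}, we obtain
\begin{multline}\label{sum}
L^{-1}\int_\delta^{1/\delta}\|\nabla\Psi_sw\|_{Y_s}^2\,ds\lesssim
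|\la F-A_1w+G_0,Q_\delta w\ra|\\
+(L^{-2}+\e)\|w\|_X^2+\|w\|_{L^\infty L^2}^2+E(E+\|w\|_X).
\end{multline}
By \eqref{H2} we have $\|w\|_{\tX}\lesssim\|w\|_X$. Let $\delta\to0$ and use
Lemmas~\ref{lem.psi}, \ref{lem.lot} and \ref{lem.Q}. If $\mathcal R$ denotes the
right side of \eqref{key}, the result is
\[
L^{-1}\|w\|_X^2\lesssim(L^{-2}+\e)\|w\|_X^2+\mathcal R(\mathcal R+\|w\|_X).
\]
Choose $L$ large and then $\e\le L^{-2}$, both depending only on $n$. The first
term on the right is absorbed, and \eqref{key} follows. \qed

\subsection{Proof of Theorem~\ref{thm.ls}}
Let $\cD$ be the right side of \eqref{ls} and $\cE=\|u\|_{L^\infty L^2}$. We
have $\theta\tP u=\theta f$, and $\|\theta f\|_{Z'}\lesssim\cD$ by
Lemma~\ref{lem.hardy}. Since $\rho/\theta$ is a multiplier of $\tX$,
Proposition~\ref{prop} gives
\[
\|\rho u\|_{\tX}\lesssim\|\theta u\|_{\tX}\lesssim\cE+\cD .
\]
The original operator $A$ is symmetric, so
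\begin{equation}\label{energy}
\|u(t)\|_{L^2_x}^2=\|u_0\|_{L^2_x}^2-2\im\la f,1_{[0,t]}u\ra .
\end{equation}
Multiplication by $1_{[0,t]}$ does not increase any of our norms. Hence
\[
\cE^2\lesssim\cD^2+\cD(\|\rho u\|_{\tX}+\cE)\lesssim\cD^2+\cD\cE .
\]
Thus $\cE\lesssim\cD$, which proves the theorem. \qed

\section{The Strichartz estimates}\label{sec.str}

We quote Tataru's theorem for small perturbations, in the form recorded in
\cite[\S5]{MMT}.

\begin{theorem}[\cite{T}]\label{thm.T}
Let $n\ge1$, let $a$ be real and symmetric, and let $b=c=0$. Assume that
$\sum_{j\ge0}\sup_{\R\times\Omega_j}\kappa$ is sufficiently small. Then for any
two Strichartz pairs, the solution of $P_0v=g$, $v(0)=v_0$ satisfies
\[
\|v\|_X+\|v\|_{L^{p_1}L^{q_1}}\lesssim\|v_0\|_{L^2_x}
+\|g\|_{X'+L^{p_2'}L^{q_2'}} .
\]
\end{theorem}

The pair $(\infty,2)$ is allowed on either side. To pass from $X$ to $\tX$ we
need two more properties of $\Pi$.

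\begin{lemma}\label{lem.Pi}
For every Strichartz pair $(p,q)$,
\[
\|\Pi w\|_{L^pL^q}\lesssim\|w\|_X+\|w\|_{L^\infty L^2},\qquad
\|[A_0,\Pi]w\|_{X'}\lesssim\|w\|_X .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{H1} and the Gagliardo--Nirenberg inequality
$\|v\|_{L^q_x}\lesssim\|v\|_{L^2_x}^{1-2/p}\|\nabla v\|_{L^2_x}^{2/p}$. For the
second, write
\[
\la A_0\Pi w,z\ra=\la a\nabla\Pi w,\nabla\Pi z\ra
-\la\dv(a\nabla\Pi w),z-\Pi z\ra .
\]
This is $O(\la\cH w,\cH z\ra)$, so $A_0\Pi$ maps $X$ to $X'$. The same is then
true of its adjoint $\Pi A_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.str}}
Let $\cD$ be the right side of the desired estimate, and let
$\cE=\|u\|_{L^\infty L^2}$ as before.

{\bf Step 1: the smoothing norm.} Solve $P_0v=\rho g$ with $v(0)=0$, and put
$z=(1-\Pi)v$. By Theorem~\ref{thm.T} and \eqref{H2}, we have
$\|v\|_X+\|z\|_Z\lesssim\cD$. Moreover,
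\[
\tP z-\rho g=-\Pi(\rho g)-[A_0,\Pi]v+A_1z .
\]
The right side is $O(\cD)$ in $Z'$. For its first term this is the dual of the
first bound in Lemma~\ref{lem.Pi}. For the others use the second bound and
Lemma~\ref{lem.lot}. So Proposition~\ref{prop} applies to $u-z$, and gives
\[
\|\rho u\|_{\tX}\lesssim\|\theta u\|_{\tX}\lesssim\cE+\cD .
\]

{\bf Step 2: the Strichartz norm.} We have
$P_0(\rho u)=\rho f+[\tA,\rho]u-A_1(\rho u)$, and
\begin{equation}\label{rhocomm}
[\tA,\rho]u=-2\,\frac{a\nabla\rho}\theta\cdot\nabla(\theta u)+O(1_{B_2})\,u .
\end{equation}
The vector field here is Lipschitz in $x$ and compactly supported. So
Lemma~\ref{lem.lot} and Step~1 show that $P_0(\rho u)$ is $O(\cE+\cD)$ in
$\tX'+L^1L^2+L^{p_2'}L^{q_2'}$. By \eqref{H2} and duality, $1-\Pi$ maps $\tX'$
to $X'$. Therefore
\[
P_0(1-\Pi)(\rho u)=(1-\Pi)P_0(\rho u)-[A_0,\Pi](\rho u)
\]
is $O(\cE+\cD)$ in $X'+L^1L^2+L^{p_2'}L^{q_2'}$. Apply Theorem~\ref{thm.T} to
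$(1-\Pi)(\rho u)$ and Lemma~\ref{lem.Pi} to $\Pi(\rho u)$. For every Strichartz
pair $(p,q)$ we get
\[
\|\rho u\|_{L^pL^q}\lesssim\cE+\cD .
\]

{\bf Step 3: the energy.} By \eqref{energy} and the first two steps,
\[
\cE^2\lesssim\cD^2+\cD\bigl(\|\rho u\|_{\tX}+\|\rho u\|_{L^{p_2}L^{q_2}}
+\cE\bigr)\lesssim\cD^2+\cD\cE .
\]
Hence $\cE\lesssim\cD$, and the proof is complete. \qed

\section{The resonant case}\label{sec.res}

We now prove Theorem~\ref{thm.res}. Let $\cD$ be the right side of \eqref{res}
and $\cE=\|u\|_{L^\infty L^2}$. The letter $\sigma$ stands for $\theta$ or
$\rho$.

{\bf Step 1: preliminaries.} We extend $b$ into $B_1$ so that $\dv b=0$. If
$n=1$ then $b=0$. If $n=2$ we write $b=\nabla^\perp\varphi$, with $\varphi$
vanishing at one point of the unit circle, and we reflect and cut off
$\varphi$. Then $\tA1=0$. By \eqref{bil} and \eqref{anti},
\[
|\la A_1S_kw,S_lz\ra|\lesssim\e\,2^{\min(k,l)}\|S_kw\|_Y\|S_lz\|_Y,
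\]
and therefore
\begin{equation}\label{lotres}
\|A_1w\|_{X'}\lesssim\e\|w\|_X .
\end{equation}

Fix $\zeta\in C_c^\infty$ equal to $1$ in $B_3$. Let $z_*(t)$ be either
$z_\sigma$ or the mean of $z$ over $B_1$. Then
\begin{equation}\label{poin}
\|\zeta(z-z_*)\|_{\tX}\lesssim\|z\|_X .
\end{equation}
Indeed, for the part $(1-\Pi)z$ this follows from Lemma~\ref{lem.hardy}, and
for the part $\Pi z$ from \eqref{H1} and Poincar\'e's inequality. By
\eqref{poin}, the self-adjoint operator $T_\sigma$ is bounded on $X$ and $X'$,
and $1-T_\sigma$ maps $L^2$ to $X'$. Also, if $G$ is supported in
$\overline{B_2}$ and $\int G\,dx=0$, then $\|G\|_{X'}\lesssim\|G\|_{\tX'}$.

Since $A1=\tA1=0$ and $A\sigma=\tA\sigma$, we have
\[
\int(1-\sigma)Au\,dx=\int(1-\sigma)\tA u\,dx
=-\int(u-u_\sigma)\,\overline{\tA\sigma}\,dx .
\]
Hence $T_\sigma Pu=T_\sigma\tP u$. The commutator
\begin{equation}\label{Tcomm}
[\tA,T_\sigma]u=[\tA,\sigma](u-u_\sigma)-(1-\sigma)(\tA u)_\sigma
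\end{equation}
is supported in $\overline{B_2}$ and has integral zero. Its last term is
bounded in $L^2$ by $C\|u-u_\sigma\|_{L^2(B_2)}$. Note also that the norms
$\|u-u_\theta\|_{L^2(B_2)}$ and $\|u-u_\rho\|_{L^2(B_2)}$ are comparable, since
both are comparable to the distance from $u$ to the functions of $t$ alone.

{\bf Step 2: the commutator argument.} Let $w=T_\theta u$ and
$E=\|u-u_\theta\|_{L^2(B_2)}$. By \eqref{Tcomm}, equation \eqref{weq} holds with
\[
F=T_\theta\tP u,\qquad G_1=-2\dv\bigl((u-u_\theta)a\nabla\theta\bigr),\qquad
\|G_0\|_{X'}\lesssim E .
\]
Since $\Psi_sw=\Psi_s(\theta(u-u_\theta))$, Lemma~\ref{lem.shell} applies with
$u-u_\theta$ in place of $u$. So \eqref{sum} holds. Its first term on the right
is now estimated by \eqref{Qbd} and \eqref{lotres} alone, and we obtain
\[
\|T_\theta u\|_X\lesssim\|u\|_{L^\infty L^2}+\|T_\theta\tP u\|_{X'+L^1L^2}
+\|u-u_\theta\|_{L^2(B_2)}.
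\]
This holds whenever $u\in L^\infty L^2$ and $T_\theta u\in X$. Apply it to
$u-v$, where $P_0v=\rho g$ and $v(0)=0$. We have
$T_\theta\tP(u-v)=T_\theta(f-\rho g-A_1v)$. So Theorem~\ref{thm.T} and Step~1
give $\|w\|_X\lesssim\cE+\cD$.

{\bf Step 3: conclusion.} In $B_1$ we have $w=u_\theta$. Hence \eqref{poin}
shows that $w'=\zeta\theta(u-u_\theta)$ is $O(\cE+\cD)$ in $\tX$. The identity
\[
T_\rho u=w+(\rho/\theta-1)w'+(1-\rho)(u_\rho-u_\theta)
\]
then gives $\|T_\rho u\|_X\lesssim\cE+\cD$. By \eqref{Tcomm} and
\eqref{rhocomm}, $[\tA,T_\rho]u$ equals
$-2\theta^{-1}a\nabla\rho\cdot\nabla w'$ plus a function in $L^2(B_2)$ of norm
$O(\cD)$. It is therefore $O(\cE+\cD)$ in $\tX'$, and also in $X'$ because its
integral vanishes. Theorem~\ref{thm.T}, applied to
\[
P_0T_\rho u=T_\rho f+[\tA,T_\rho]u-A_1T_\rho u,
\]
yields $\|T_\rho u\|_{L^pL^q}\lesssim\cE+\cD$ for every Strichartz pair. The
same bound follows for $\rho u=T_\rho u-(1-\rho)u_\rho$, since
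$T_\rho u=u_\rho$ in $B_1$. Finally, \eqref{energy} and the self-adjointness of
$T_\rho$ give $\cE^2\lesssim\cD^2+\cD\cE$. This proves \eqref{res}. \qed

\end{document}
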